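# Hamilton cycles in vertex-transitive digraphs with a nilpotent group of automorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Witte proved in 1986 that connected Cayley digraphs of $p$-groups are Hamiltonian. This fails for nilpotent groups, and for them even the undirected question of Lovász is open. We show that a strongly connected digraph on $n$ vertices with a transitive nilpotent group of automorphisms is Hamiltonian if its period is divisible by every prime divisor of $n$. If all prime divisors of $n$ exceed their number by at least two, any period greater than one suffices, and the constant two cannot be lowered by more than three. For Hamilton paths in Cayley digraphs, the abelian Sylow subgroups can be ignored. No assumption on the valency or on the size of $n$ is needed.

## 1. Introduction

Symmetry is expected to force spanning paths and cycles. The standard form of this expectation goes back to a question of Lovász [6].

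**Conjecture 1.** *Every connected vertex-transitive graph has a Hamilton path.*

It is also believed that every connected Cayley graph on at least three vertices has a Hamilton cycle. Christofides, Hladký and Máthé [2] found Hamilton cycles in all large connected vertex-transitive graphs of linear valency. Bedert, Draganić, Müyesser and Pavez-Signé [1] reached valency $n^{1-c}$ for Cayley graphs. For arbitrary valency, Ma and Zhao [7] obtain a cycle of linear length.

For bounded valency, the known exact results depend on the structure of the group. They cover abelian groups and $p$-groups, but not nilpotent groups, which are the direct products of $p$-groups. In this paper we treat nilpotent groups of any class whose order has any number of prime divisors.

We work with digraphs. The *period* of a strongly connected digraph is the greatest common divisor of the lengths of its directed cycles. We write $\omega(n)$ for the number of distinct prime divisors of $n$.

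**Theorem 2.** *Let $D$ be a strongly connected digraph on $n$ vertices, of period $k>1$, on which a nilpotent group of automorphisms acts transitively. Suppose that*

*(a) every prime divisor of $n$ divides $k$, or*

*(b) every prime divisor of $n$ is at least $\omega(n)+2$.*

*Then $D$ has a directed Hamilton cycle.*

Generating sets of the smallest possible size always give period greater than one. This leads to a statement with hypotheses on the group alone.

**Corollary 3.** *Let $G$ be a non-trivial finite nilpotent group. Suppose that all non-trivial Sylow subgroups of $G$ need the same number of generators, or that every prime divisor of $|G|$ is at least $\omega(|G|)+2$. Then $\mathrm{Cay}(G;S)$ has a directed Hamilton cycle for every generating set $S$ of minimum size.*

For example, the corollary covers every generating pair of a nilpotent group with no non-trivial cyclic Sylow subgroup. It also covers the unitriangular groups over $\mathbb Z/m\mathbb Z$ with their standard generators, for every dimension and every $m$. When $|G|\ge3$, every undirected Cayley graph whose connection set contains such an $S$ is Hamiltonian.

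For paths, which are what Conjecture 1 asks for, only the non-abelian Sylow subgroups matter.

**Theorem 4.** *Let $G=B\times A$ be a finite nilpotent group, where $A$ is abelian and $\gcd(|A|,|B|)=1$. Let $S$ generate $G$. Suppose that the image in $B$ of some subset of $S$ generates $B$ and defines a Cayley digraph satisfying the hypotheses of Theorem 2. Then $\mathrm{Cay}(G;S)$ has a directed Hamilton path.*

These results fall short of Conjecture 1, even for nilpotent groups. They apply to an undirected graph only when it contains a suitable spanning digraph, and some generating sets provide none. They complement the theorem of [2] and do not contain it.

### 1.1. Relation to previous results

Witte [12] proved that strongly connected Cayley digraphs of non-trivial $p$-groups are Hamiltonian. Maghsoudi, Marušič and Miraftab [8] recently extended the undirected statement to all vertex-transitive graphs of prime-power order. We use the main tool of [8], which includes Witte's theorem.

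For general nilpotent groups, Ghaderpour and Morris [4] found undirected Hamilton cycles when the commutator subgroup is cyclic. Morris [9] found directed Hamilton paths in two cases: when there are two generators, and when at most one Sylow subgroup is non-abelian. For non-abelian $G$, both of Morris's cases follow from Theorem 4 with hypothesis (a), taking $B$ to be the product of the non-abelian Sylow subgroups. Nilpotent Cayley graphs also arise in the work of Li and Methuku [5] on long cycles in general vertex-transitive graphs.

Some hypothesis is necessary in Theorem 2. For distinct primes $p$ and $q$, the Cartesian product of directed cycles of lengths $p$ and $q$ has period one and is not Hamiltonian [11]. The following example, based on an argument of Rankin [10], shows that (b) is nearly best possible.

Fix a prime $p$ and distinct primes $q_0,\dots,q_p>p$, and put $m=q_0\cdots q_p$. Choose $\alpha$ with $p\alpha+j\equiv0\pmod{q_j}$ for every $j$. The Cayley digraph of $\mathbb Z_p\times\mathbb Z_m$ with generators $(1,\alpha)$ and $(1,\alpha+1)$ is strongly connected and has period $p$. A Hamilton cycle maps each layer $\{i\}\times\mathbb Z_m$ bijectively to the next, so it must use the same generator throughout that layer. After $p$ steps it has therefore translated $\mathbb Z_m$ by $p\alpha+j$ for some $0\le j\le p$. None of these elements generates $\mathbb Z_m$, so there is no Hamilton cycle. Here the smallest prime divisor of $n$ is $\omega(n)-2$.

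### 1.2. Overview

We construct Hamilton cycles in coset digraphs $K\backslash G$ for smaller and smaller subgroups $K$, ending with $K=1$. Descending through subgroups generated by conjugates of the *arc-forcing subgroup* $\langle Sa^{-1}\rangle$, where $a\in S$, is an idea of Witte [12] and Morris [9]. In Section 3 we carry out this descent one prime at a time and record which vertices it leaves untouched.

The difficult steps are those in which several primes must be handled at once. The new ingredient, in Section 4, is a reserve of vertices for these steps. They come from the normalizer of the arc-forcing subgroup. We spend part of the reserve whenever we discard a generator, and show that the descent replenishes it.

Section 5 reduces vertex-transitive digraphs to Cayley digraphs, following [8]. Sections 6 and 7 prove the main results, and Section 8 discusses algorithms.

## 2. Notation and preliminaries

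All groups and digraphs are finite. Directed cycles of length two are allowed. The Cayley digraph $\mathrm{Cay}(G;S)$ has an arc $x\to xs$, with *label* $s$, for all $x\in G$ and $s\in S$. We allow $S$ to be a multiset. Left multiplications are automorphisms of this digraph. We write $K\backslash G$ for the set of right cosets $Kx$, and $N_G(K)$ for the normalizer of $K$.

Every subgroup $K$ of a nilpotent group is the direct product of its Sylow subgroups $K_p$. Normalizers and normal closures can be computed one prime at a time. We use two standard facts about a proper subgroup $H$ of a $p$-group $P$:

- $H$ lies in a normal subgroup of index $p$, so its normal closure is proper.
- $H$ has index $p$ in some subgroup of $N_P(H)$.

**Lemma 5.** *Let $S$ generate $G$, and let $p$ be a prime. Then $p$ divides the period of $\mathrm{Cay}(G;S)$ if and only if some homomorphism $G\to\mathbb Z_p$ maps every element of $S$ to $1$.*

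*Proof.* Such a homomorphism shows that all closed walks have length divisible by $p$. Conversely, suppose $p$ divides the period. Then all directed walks from $1$ to a given $x$ have the same length modulo $p$, and this length defines the homomorphism. ∎

The following is the lemma on cyclic layers from [8, Section 2]. The case $m=1$ is Witte's theorem [12].

**Theorem 6.** *Let $P$ be a $p$-group, let $m\ge1$, and let $S_i$ $(i\in\mathbb Z_m)$ be non-empty subsets of $P$. Consider the digraph on $P\times\mathbb Z_m$ with arcs $(x,i)\to(xs,i+1)$ for $s\in S_i$. If it is strongly connected, then it has a directed Hamilton cycle.*

## 3. Tours of coset digraphs

In this section and the next, $G$ is nilpotent, $S$ generates $G$, and $a\in S$ is fixed. For $R\subseteq S$ with $a\in R$, put
$$T_R=\{sa^{-1}:s\in R\},\qquad H_R=\langle T_R\rangle .$$
Note that $1\in T_R$. If $xH_Rx^{-1}\le K$, then
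$$Kxs=K(xsa^{-1}x^{-1})xa=Kxa\qquad\text{for all }s\in R. \tag{1}$$
Thus all labels in $R$ lead from $Kx$ to the same coset.

A *tour of $K$* is a map $\sigma:K\backslash G\to S$ such that $Kx\mapsto Kx\,\sigma(Kx)$ is a permutation of $K\backslash G$ with a single cycle. A tour of the trivial subgroup is a Hamilton cycle.

The *prefixes* of $\sigma$ are defined by $g_0=1$ and $g_{i+1}=g_i\,\sigma(Kg_i)$. With $m=|G:K|$, the elements $g_0,\dots,g_{m-1}$ represent the cosets of $K$. The element $v=g_m\in K$ is the *voltage* of $\sigma$.

The next lemma is a version of the well-known factor group lemma.

**Lemma 7.** *Let $K'\trianglelefteq K$, and let $\sigma$ be a tour of $K$ whose voltage generates $K/K'$. Then $K'x\mapsto\sigma(Kx)$ is a tour of $K'$.*

*Proof.* After $jm+i$ steps, the walk starting at $K'$ is at $K'v^jg_i$. For $0\le j<|K:K'|$ and $0\le i<m$ these are all the cosets of $K'$. The walk then returns to $K'$. ∎

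We can always pass from the normal closure of $H_R$ to $H_R$ itself. What matters later is that doing so does not disturb the normalizer.

**Lemma 8.** *Let $H=H_R\le L\le G$, and let $N$ be the normal closure of $H$ in $L$. Let $\sigma$ be a tour of $N$ with $\sigma(Nx)\in R$ for all $x\in L$. Then there is a tour $\tau$ of $H$ such that*

*(i) $\tau(Hx)\in R$ for all $x\in L$;*

*(ii) $\tau(Hx)=\sigma(Nx)$ whenever $x\notin L$ or $x\in N_G(H)$.*

*Proof.* Call $K$ *admissible* if $H\le K\le N$ and, for every prime $p$, the group $K_p$ is generated by $L_p$-conjugates of $H_p$. The group $N$ is admissible. Suppose that an admissible $K\ne H$ has a tour $\tau$ satisfying (i) and (ii), with $K$ in place of $H$ in the cosets. It suffices to find a smaller admissible subgroup with such a tour.

Choose $p$ with $K_p\ne H_p$. Among the proper subgroups of $K_p$ that contain $H_p$ and are generated by $L_p$-conjugates of $H_p$, let $K'_p$ be maximal. The normal closure of $K'_p$ in $K_p$ is another such subgroup, so $K'_p\trianglelefteq K_p$.

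Choose $x\in L_p$ such that $xH_px^{-1}$ lies in $K_p$ but not in $K'_p$. By maximality, this conjugate and $K'_p$ generate $K_p$. Put
$$K'=K'_p\times\prod_{q\ne p}K_q .$$
Then $K'$ is admissible and normal in $K$, and $xHx^{-1}\le K$. Moreover, $K/K'$ is a non-trivial $p$-group generated by the image of $xT_Rx^{-1}$.

By (i) and (1), the tour $\tau$ goes from $Kx$ to $Kxa$. Let $w$ be the product of the remaining $|G:K|-1$ labels, read from $Kxa$ back to $Kx$. For $s\in R$ put
$$r_s=xswx^{-1}\in K .$$
Since $r_sr_a^{-1}=xsa^{-1}x^{-1}$, the elements $r_s$ generate $K/K'$. By Theorem 6 with $m=1$, there is a map $f:K/K'\to R$ such that $K'u\mapsto K'u\,r_{f(K'u)}$ is a single cycle on $K/K'$. Define
$$\tau'(K'ux)=f(K'u)\quad(u\in K),\qquad \tau'(K'z)=\tau(Kz)\quad(z\notin Kx).$$

Starting at $K'ux$, the walk given by $\tau'$ next enters $Kx$ after $|G:K|$ steps, at $K'u\,r_{f(K'u)}x$. So it first returns to its starting point after $|G:K|\,|K:K'|=|G:K'|$ steps. Hence $\tau'$ is a tour of $K'$.

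Labels changed only inside $Kx\subseteq L$, and the new labels lie in $R$. It remains to check that $Kx$ contains no element of $N_G(H)$. If $ux\in N_G(H)$ with $u\in K$, then $xHx^{-1}=u^{-1}Hu\le K'$, because $H\le K'\trianglelefteq K$. This contradicts the choice of $x$. ∎

## 4. Discarding a generator

Assume now that $\mathrm{Cay}(G;S)$ satisfies the hypotheses of Theorem 2, and fix one of the cases (a), (b) that holds. Put $\omega=\omega(|G|)$, and let $r$ be the product of the distinct primes dividing $|G|$.

A *stage* is a triple $(R,Y,\sigma)$ with the following properties:

- $a\in R\subseteq S$, and $\sigma$ is a tour of $H_R$;
- $Y$ is a subgroup with $H_R\le Y\le N_G(H_R)$;
- $\sigma(H_Ry)=a$ for all $y\in Y$;
- $|Y:H_R|$ equals $r$ in case (a), and is a prime in case (b).

The cosets inside $Y$ form the reserve. By (1), the label at any of them can be replaced by any element of $R$ without destroying the tour.

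**Lemma 9.** *There is a stage with $R=S$.*

*Proof.* Put $H=H_S$, and let $N$ be its normal closure in $G$. The group $G/N$ is generated by $a$, so the constant map $a$ is a tour of $N$. Lemma 8 with $L=G$ gives a tour of $H$ that has label $a$ throughout $N_G(H)$.

By Lemma 5, $H_p\ne G_p$ for every prime $p$ dividing the period. For each such $p$, the group $H_p$ has index $p$ in a subgroup of $N_{G_p}(H_p)$. To obtain $Y$, enlarge $H$ in this way at all primes in case (a), and at one prime dividing the period in case (b). ∎

**Lemma 10.** *Let $(R,Y,\sigma)$ be a stage, and let $R'=R\setminus\{s\}$ for some $s\in R\setminus\{a\}$. Put $L=H_R$ and $H=H_{R'}$. Then there are a tour $\sigma^*$ of $L$ and a stage $(R',Y',\sigma')$ such that*

*(i) $\sigma^*$ differs from $\sigma$ only at cosets $Ly$ with $y\in Y\setminus L$, where its labels lie in $R$;*

*(ii) $\sigma'(Hx)\in R'$ for $x\in L$, and $\sigma'(Hx)=\sigma^*(Lx)$ for $x\notin L$.*

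*Proof.* If $H=L$, take $\sigma^*=\sigma'=\sigma$ and $Y'=Y$. So assume $H\neq L$.

Let $N$ be the normal closure of $H$ in $L$, and put $t=sa^{-1}$. The group $L/N$ is cyclic and generated by $t$. The set $\pi$ of primes dividing its order consists of the primes $p$ with $H_p\ne L_p$. Let $q$ be their product.

Let $\psi:L\to\mathbb Z_q$ be the homomorphism with $\psi(N)=0$ and $\psi(t)=1$, and let $\psi_\ell$ be its reduction modulo $\ell\in\pi$. An element $x\in L$ generates $L/N$ exactly when $\psi_\ell(x)\ne0$ for all $\ell\in\pi$.

Let $g_i$ be the prefixes of $\sigma$, and let $v$ be its voltage. Take indices $i_1<\dots<i_c$ with $g_{i_j}\in Y$, and replace the label $a$ at $Lg_{i_j}$ by $u_ja$, where $u_j\in T_R$. The result is again a tour of $L$, with voltage
$$v^*=(g_{i_1}u_1g_{i_1}^{-1})\cdots(g_{i_c}u_cg_{i_c}^{-1})\,v. \tag{2}$$
Since $Y$ normalizes $L$, each set $g_iT_Rg_i^{-1}$ with $g_i\in Y$ generates $L$.

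Define
$$Y_0=\prod_{p\in\pi}L_p\times\prod_{p\notin\pi}Y_p\quad\text{in case (a)},\qquad Y_0=L\quad\text{in case (b)}.$$
Call an index $i$ with $0\le i<|G:L|$ *free* if $g_i\in Y\setminus Y_0$.

**Claim 10.1.** *By changing labels only at free indices, we can make $v^*$ generate $L/N$.*

*Proof of Claim 10.1.* In case (a) there are $r-r/q\ge q-1$ free indices. For each of them, the set $A_i=\psi(g_iT_Rg_i^{-1})$ contains $0$ and generates $\mathbb Z_q$.

If $X$ is a non-empty proper subset of $\mathbb Z_q$, then $X+A_i\supsetneq X$. Indeed, otherwise $X$ would be invariant under a generating set. So the sum of $q-1$ of the sets $A_i$ is all of $\mathbb Z_q$. By (2) we can arrange that $\psi(v^*)=1$.

In case (b) put $p=|Y:L|$. There are $p-1\ge\omega+1$ free indices. For $\ell\ne p$ we have $Y_\ell=L_\ell$, and hence
$$\psi_\ell(g_iug_i^{-1})=\psi_\ell(u)\qquad(\ell\in\pi\setminus\{p\},\ u\in L,\ i\text{ free}). \tag{3}$$

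Call $j\in\{0,\dots,\omega\}$ *good* if $\psi_\ell(v)+j\ne0$ for all $\ell\in\pi\setminus\{p\}$. There are at most $\omega-1$ such primes $\ell$. Each exceeds $\omega+1$, so each excludes at most one value. Thus at least two values are good.

Using $u=t$ at any $j$ free indices, with $j$ good, makes $\psi_\ell(v^*)\ne0$ for all $\ell\in\pi\setminus\{p\}$. If $p\notin\pi$, we are done. Otherwise put $\alpha_i=\psi_p(g_itg_i^{-1})$ for free $i$, and distinguish three possibilities.

1. *The $\alpha_i$ are not all equal.* Take a good $j\ge1$. Since $j\le p-2$, there are two $j$-sets of free indices with different sums of the $\alpha_i$.

2. *All $\alpha_i$ equal some $\alpha\ne0$.* Two different good values of $j$ give different sums $j\alpha$.

3. *All $\alpha_i$ are zero.* Fix a free index $i$. Since $g_iT_Rg_i^{-1}$ generates $L$, some $u\in T_{R'}$ has $\psi_p(g_iug_i^{-1})\ne0$. Use $t$ at $j$ other free indices, with $j$ good, and use either $1$ or $u$ at $i$. By (3), and since $u\in N$, this last choice does not affect the other primes.

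In each case we have two choices that are valid for all primes in $\pi\setminus\{p\}$ and give different values of $\psi_p(v^*)$. One of these values is non-zero. ∎

Let $\sigma^*$ be the tour given by the claim. It satisfies (i) and has label $a$ throughout $Y_0\supseteq L$. By Lemma 7 it lifts to a tour of $N$. Applying Lemma 8 with $R'$ gives a tour $\sigma'$ of $H$ that satisfies (ii) and has label $a$ throughout $Y_0\cap N_G(H)$.

It remains to find $Y'$ inside $Y_0\cap N_G(H)$. For each $p\in\pi$, choose $Z_p\le N_{L_p}(H_p)$ containing $H_p$ with index $p$.

In case (a) put
$$Y'=\prod_{p\in\pi}Z_p\times\prod_{p\notin\pi}Y_p .$$
For $p\notin\pi$ we have $H_p=L_p$. So $Y'$ normalizes $H$, lies in $Y_0$, and satisfies $|Y':H|=r$.

In case (b) put $Y'=HZ_p$ for any one $p\in\pi$. Then $Y'\le N_L(H)$, and $|Y':H|$ is prime. ∎

## 5. Non-trivial stabilizers

The argument in this section is that of [8, Section 3], which builds on a lemma of Zhang [13]. We give it in full, since we need it for nilpotent groups and must keep track of the period.

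For a group $N$ of automorphisms of $D$, the digraph $D/N$ has the $N$-orbits as its vertices. It has an arc from one orbit to another whenever $D$ does.

**Lemma 11.** *Let $D$ be a strongly connected digraph of period $k>1$. Let $G\le\mathrm{Aut}(D)$ be nilpotent and transitive, with a non-trivial vertex stabilizer. Then $G$ has a non-trivial normal subgroup $N$, acting freely on the vertices, such that $D/N$ has period $k$, and $D$ is Hamiltonian whenever $D/N$ is.*

*Proof.* Let $L$ be the stabilizer of a vertex $o$, and let $p$ divide $|L|$. Let $Z_i$ be the first term of the upper central series of $G_p$ that meets $L$ non-trivially, and take $1\ne w\in Z_i\cap L$. Define
$$\delta(g)=wgw^{-1}g^{-1},\qquad N=\langle\delta(g):g\in G\rangle .$$

The identity $h\delta(g)h^{-1}=\delta(h)^{-1}\delta(hg)$ shows that $N$ is normal. Since $N\le Z_{i-1}$, it is a $p$-group with $N\cap L=1$, and so it acts freely. It is non-trivial, because a central element that fixes $o$ fixes every vertex. Also,
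$$w(go)=\delta(g)(go)\qquad(g\in G), \tag{4}$$
so $w$ preserves every $N$-orbit.

The vertices of $D$ fall into $k$ classes, indexed by $\mathbb Z_k$, with every arc going from one class to the next. Automorphisms act on these classes by translations. Since $N$ lies in the commutator subgroup of $G$, it fixes each class. Thus $k$ divides the period of $D/N$. Closed walks of $D$ project to closed walks of $D/N$, so that period is exactly $k$.

Let $B_0,\dots,B_{m-1}$ be a Hamilton cycle of $D/N$. Let $E$ be the spanning subdigraph of $D$ consisting of all arcs from $B_j$ to $B_{j+1}$, for $j\in\mathbb Z_m$. Choose $o_j\in B_j$ and identify $xo_j$ with $(x,j)\in N\times\mathbb Z_m$. Then $E$ has the form considered in Theorem 6, and it suffices to show that $E$ is strongly connected.

Any arc of $E$ starts a walk of length $m$, say from $z$ to $xz$ with $x\in N$. The translates of this walk by the powers of $x$ form a closed walk. So the weak components of $E$ are strongly connected. Each of them meets every $N$-orbit.

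Let $C$ be the component containing $o$. The $p$-group $J=\langle N,w\rangle$ acts on $E$. Let $K$ be the stabilizer of $C$ in $J$, and note that $w\in K$. Suppose that $K\neq J$, and choose $M\trianglelefteq J$ of index $p$ containing $K$.

Given $g\in G$, choose $x\in N$ with $xgo\in C$. By (4), $\delta(xg)$ maps $xgo$ to $w(xgo)\in C$. Hence $\delta(xg)\in K\le M$. But
$$\delta(xg)=(wxw^{-1})\,\delta(g)\,x^{-1},$$
and $J/M$ is abelian, so $\delta(g)\in M$. Thus $M$ contains both $N$ and $w$, a contradiction.

Therefore $N$ preserves $C$. Since $C$ meets every $N$-orbit, it contains every vertex. ∎

## 6. Proof of Theorem 2

We use induction on $n$. Let $G\le\mathrm{Aut}(D)$ be nilpotent and transitive.

Suppose first that a vertex stabilizer is non-trivial, and take $N$ from Lemma 11. The digraph $D/N$ is strongly connected, has period $k$, and admits a transitive nilpotent group. Its order is a proper divisor of $n$, so it inherits (a) or (b). By induction it is Hamiltonian, and hence so is $D$.

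Otherwise $G$ acts regularly, and $D\cong\mathrm{Cay}(G;S)$ for a generating set $S$. Fix $a\in S$. Start from the stage given by Lemma 9, and apply Lemma 10 until $R=\{a\}$. Since $H_{\{a\}}=1$, the last tour is a directed Hamilton cycle. ∎

*Proof of Corollary 3.* The minimum number of generators of $G$ is the largest of the corresponding numbers for its Sylow subgroups.

Suppose that $G_p$ needs $|S|$ generators. By Burnside's basis theorem, the image of $S$ is a basis of $G_p/\Phi(G_p)$. Some linear functional takes the value $1$ on this basis, so $p$ divides the period by Lemma 5.

This applies to at least one prime, so the period exceeds one. If all non-trivial Sylow subgroups need the same number of generators, it applies to every prime divisor of $|G|$. Theorem 2 now gives both statements. ∎

## 7. Proof of Theorem 4

Let $S_0$ be the subset in the statement. Since $|A|$ and $|B|$ are coprime, $\langle S_0\rangle$ contains $B$.

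Add the elements of $S\setminus S_0$ one at a time. Each subgroup in the resulting chain is normal in the next, with cyclic quotient generated by the added element $s$. A Hamilton path of the smaller Cayley digraph can be translated to start at any vertex of any coset. Joining such translates by arcs labelled $s$ gives a Hamilton path of the larger digraph. So we may assume that $S=S_0$.

Apply Section 4 to the image of $S$ in $B$, regarded as a multiset. Lemmas 9 and 10 give a sequence of stages, starting with $R=S$ and ending with $R=\{a\}$.

For a stage $(R,Y,\sigma)$ in this sequence, put $L=H_R\le B$ and $m=|B:L|$. From now on we multiply labels in $G$. Thus the prefixes $g_i$, the voltage $v=g_m\in L\times A$, and the set $T_R$ all lie in $G$. Writing $x_A$ for the $A$-component of $x$, define
$$A_\sigma=\langle v_A,\,(T_R)_A\rangle,\qquad M=L\times A_\sigma,\qquad W=\bigcup_{0\le i<m}Mg_i .$$
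Then $|W|=|B|\,|A_\sigma|$. Also $g_1=a$, since $\sigma(L)=a$.

**Claim 4.1.** *At every stage, $W$ is the vertex set of a directed path that starts in $Ma$ and ends in $M$.*

The claim implies the theorem. At the first stage, $v_A$ is congruent to $a_A^m$ modulo $\langle(T_S)_A\rangle$, and $m$ is coprime to $|A|$. Hence $A_\sigma=A$ and $W=G$.

*Proof of Claim 4.1.* We work backwards through the stages. At the last stage, $L=1$ and $M=\langle v\rangle$. Repeating the tour $|M|$ times traces a cycle with vertex set $W$. Deleting its arc $1\to a$ gives the path.

Now consider a stage $(R,Y,\sigma)$ followed by $(R',Y',\sigma')$. Let $s$, $H$ and $\sigma^*$ be as in Lemma 10, and put $t=sa^{-1}$. Let $g_i^*$ and $v^*$ be the prefixes and the voltage of $\sigma^*$.

Each change of label from $\sigma$ to $\sigma^*$ inserts a factor $g_iug_i^{-1}$ as in (2), where $u\in T_R$ and the $B$-component of $g_i$ normalizes $L$. This factor lies in $M$, and its $A$-component is $u_A$. Hence $Mg_i^*=Mg_i$ and $A_\sigma=\langle v^*_A,(T_R)_A\rangle$. Put
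$$A^-=\langle v^*_A,\,(T_{R'})_A\rangle,\qquad M^-=L\times A^-,\qquad W^-=\bigcup_{0\le i<m}M^-g_i^* .$$
Then $M^-\trianglelefteq M$, and $M/M^-$ is generated by $t$. So $W$ is the disjoint union of the sets $t^jW^-$ for $0\le j<|M:M^-|$.

We next show that $W^-$ is the set $W'$ associated with the following stage. By Lemma 10(ii), the walk given by $\sigma'$ goes around $\sigma^*$ exactly $|L:H|$ times, except that the first label $a$ of each round may be replaced by another label from $R'$. The product of the labels in one round is therefore $uv^*$ for some $u\in T_{R'}\subseteq M^-$. This has two consequences:

- The walk stays in $W^-$.
- The $A$-component of its voltage is congruent to $(v_A^*)^{|L:H|}$ modulo $\langle(T_{R'})_A\rangle$.

Since $|L:H|$ is coprime to $|A|$, the second statement gives $A_{\sigma'}=A^-$. The first then gives $W'\subseteq W^-$. The two sets have the same size, so they are equal.

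By induction, $W^-$ is the vertex set of a path from $M^-a$ to $M^-$. Translate this path on the left by elements of $t^jM^-$. This gives a spanning path of $t^jW^-$ that starts at any prescribed vertex of $t^jM^-a$ and ends in $t^jM^-$.

If such a path ends at $y$, then $ys=yta$ lies in $t^{j+1}M^-a$. We can therefore join these paths, for $j=0,\dots,|M:M^-|-1$, by arcs labelled $s$. The result spans $W$, starts in $Ma$, and ends in $M$. ∎

## 8. Algorithmic aspects

The proofs for Cayley digraphs are constructive. Given the multiplication table of $G$ and the set $S$, and also $A$, $B$ and $S_0$ in the case of Theorem 4, the cycle or path can be found in time polynomial in $|G|$.

Sylow subgroups, normalizers and normal closures can be computed directly from the table. In Lemma 8, the subgroup $K'_p$ is found by adding conjugates of $H_p$ for as long as they generate a proper subgroup of $K_p$. Each step lowers the order of $K$, so there are at most $\log_2|G|$ steps in total.

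Each step uses Theorem 6 once. Its proof in [8] repeatedly replaces the $p$-group by a subgroup of index $p$ found by linear algebra, while keeping the number of vertices fixed. It therefore also runs in polynomial time.

In Claim 10.1, case (a) requires computing at most $q-1$ sumsets in $\mathbb Z_q$, and case (b) makes explicit choices. The path in Section 7 is assembled from translates of paths that have already been constructed.
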